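\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newenvironment{blanko}[1]
  {\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm\ #1}\ \ignorespaces}
  {\par\medskip}
\renewcommand{\labelenumi}{\upshape(\arabic{enumi})}

\newcommand{\kat}[1]{\mathbf{#1}}
\newcommand{\Opd}{\kat{Opd}}
\newcommand{\SMC}{\kat{SMC}}
\newcommand{\pSMC}{\kat{pSMC}}
\newcommand{\Subst}{\kat{Subst}}
\newcommand{\RPat}{\kat{RPat}}
\newcommand{\Feyn}{\kat{FeynCat}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\twoiso}{\textup{2-iso}}
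\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\Tensor}{{\textstyle\bigotimes}}

\title{Regular patterns, Feynman categories\\ and the splitting of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batanin, Kock and Weber proved that substitudes are biequivalent to
Getzler's regular patterns and that, with invertible $2$-cells, coloured
operads are biequivalent to the Feynman categories of Kaufmann and Ward.
We give a short proof of both statements, starting from the same axioms
and using the same $2$-categories. It has two ingredients. The first is
that in the monoidal envelope of an operad, the slice over a tensor
product is the product of the slices. This one property yields both
Getzler's axiom and the comma-category axiom of Kaufmann and Ward. The
second is that a monoidal transformation between strong monoidal functors
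is invertible once it is invertible on generators. This identifies every
regular pattern with an envelope. Neither strictification nor Guitart
exactness is needed, and the hereditary condition is obtained as a
by-product.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and overview of results}

Cyclic operads, modular operads and many of their relatives can be
described as symmetric monoidal functors on a category of graphs. Two sets
of axioms have been proposed for the categories that can serve in this
role. The regular patterns of Getzler~\cite{Getzler} are defined by a
condition on Day convolution, and the Feynman categories of Kaufmann and
Ward~\cite{KW} by a condition on comma categories. Batanin, Kock and
Weber~\cite{BKW} showed that both notions are operadic: regular patterns
correspond to the substitudes of Day and Street~\cite{DS}, and Feynman
categories to coloured operads. Their proof strictifies the structures,
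converts each of the two axioms into a combinatorial statement called the
hereditary condition, and finally constructs a biadjunction whose counit
detects that condition. Most of the work is in the two conversions. The
first goes through Guitart exactness and categories of factorisations, and
the second through an analysis of labelled permutations.

Parts of the theorem have other proofs. The Feynman half was obtained
independently, in an enriched form, by Caviglia~\cite{Caviglia}, and it is
treated briefly by Berger and Kaufmann~\cite[Proposition~2.1]{BeK}.
Haugseng and Kock~\cite{HK} characterise the envelopes of
$\infty$-operads, with the hereditary condition as their hypothesis; see
also~\cite{BHS}. Anel, Fiore and Gambino~\cite{AFG} and Zetto~\cite{Zetto}
give characterisations related to Getzler's, using Eilenberg--Moore objects
in $2$-categories of cocomplete symmetric monoidal categories.

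The purpose of this note is to prove the whole theorem without carrying
out either conversion. We use no result of the papers just mentioned. The
prerequisites are the coherence theorem for symmetric monoidal categories
and the basic properties of Day convolution. As in~\cite{BKW}, everything
is over the category of sets.

\begin{blanko}{Conventions.}
Categories and operads are small, apart from categories of presheaves.
Operads are coloured and symmetric, and a category counts as an operad
whose operations are all unary. \emph{Monoidal category} and \emph{monoidal
functor} mean symmetric monoidal category and symmetric strong monoidal
functor; with monoidal transformations they form the $2$-category $\SMC$.
We use $r$-fold tensor products for all $r\geq0$, the unary one being the
identity. The structure isomorphisms of a monoidal functor $H$ are written
$\bar H:H(\Tensor_k a_k)\to\Tensor_k Ha_k$.

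Let $\sS C$ be the free monoidal category on a category $C$.
Following~\cite{BKW}, we call a monoidal functor $\tau:\sS C\to M$ a
\emph{pinned monoidal category}. We always write $t:C\to M$ for the
restriction of $\tau$ to $C$, and call the objects $ty$ the \emph{pins}.
\end{blanko}

\begin{blanko}{Definition of regular pattern.}
A pinned monoidal category $\tau:\sS C\to M$ is a \emph{regular pattern} if
\begin{itemize}
\item[(R1)] $\tau$ is essentially surjective;
\item[(R2)] the restriction functor on presheaves,
$\tau^*:\widehat M\to\widehat{\sS C}$, which is lax monoidal for Day
convolution, is strong monoidal.
\end{itemize}
\end{blanko}

\begin{blanko}{Definition of Feynman category.}
Write $M_\iso$ for the groupoid of isomorphisms of $M$, and $M\comma C$ for
the comma category of arrows $m\to ty$. A pinned monoidal category is a
\emph{Feynman category} if
\begin{itemize}
\item[(F1)] $C$ is a groupoid;
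\item[(F2)] $\tau:\sS C\to M_\iso$ is an equivalence;
\item[(F3)] the functor $\sS(M\comma C)_\iso\to(M\comma M)_\iso$ sending a
list of arrows to their tensor product is an equivalence.
\end{itemize}
\end{blanko}

A \emph{substitude} is a morphism of operads $\phi:C\to P$ which is the
identity on colours and whose source is a category. The $2$-categories
formed by these structures are recalled in~\ref{twocats}.

\begin{thm*}[{\cite{BKW}}; see Theorems~\ref{thm:A} and~\ref{thm:B}]
The monoidal envelope is a biequivalence from substitudes to regular
patterns. When only invertible $2$-cells are retained, it restricts to a
biequivalence from operads to Feynman categories.
\end{thm*}

Here is the plan of the proof. Section~\ref{sec:env} recalls the envelope
$\sF\phi:\sS C\to\sF P$ of a substitude and deals with morphisms and
$2$-cells. What remains is a question about objects.

\begin{blanko}{Splitting.}
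We say that a list $m_1,\dots,m_r$ of objects of $M$ \emph{splits} if
tensoring gives an equivalence
\[
(\tau\comma m_1)\times\dots\times(\tau\comma m_r)
\longrightarrow\tau\comma(m_1\otimes\dots\otimes m_r).
\]
In an envelope every list splits, by inspection. In
Section~\ref{sec:split} we observe that if a list splits, then (R2) holds
at the corresponding representable presheaves. In Section~\ref{sec:comma}
we observe that the displayed functors, for lists of pins, are the fibres
of the functor in~(F3).

For ordinary slices $M\comma m$, splitting is the monoidal extensivity of
G\'alvez-Carrillo, Kock and Tonks~\cite[\S1.6]{GKT}. Barkan and
Steinebrunner~\cite{BS} use it, under the name $\otimes$-disjunctivity, in
their study of envelopes. That envelopes satisfy (R2) is known
from~\cite{Getzler,BKW}, and Zetto~\cite{Zetto} proves the
$\infty$-categorical version by a related argument which he attributes to
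Steinebrunner. A fibrewise comparison similar to ours occurs
in~\cite[Remark~2.4.8]{HK}.
\end{blanko}

\begin{blanko}{Recognition of envelopes.}
Every pinned monoidal category receives a functor $K:\sF P\to M$ from an
envelope; this is the counit of~\cite{BKW}. By construction $K$ is
bijective on arrows into a single generator. The effect of $K$ on arrows
is a monoidal transformation between two presheaf-valued functors, and
(R2) says that these functors are strong monoidal. Bijectivity therefore
passes from the generators to all their tensor products
(Section~\ref{sec:rec}).

The idea of testing (R2) on representables is already
in~\cite[\S\S2--3]{BKW}, and it underlies the enriched axiom of~\cite{KW}.
What we add is the arrangement of the argument. One inspection of the
envelope serves for both axioms, and one commutative square gives both
converses, with no formula for the convolution product. The two
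biequivalences are assembled in Section~\ref{sec:main}. Two standard facts
are proved in the Appendix, for completeness.
\end{blanko}

\section{Envelopes of substitudes}\label{sec:env}

\begin{blanko}{The monoidal envelope.}
Operads form a $2$-category $\Opd$. A $2$-cell $\beta:g\Rightarrow g'$
consists of unary operations $\beta_x:gx\to g'x$ such that
$\beta_y\circ g(p)=g'(p)\circ(\beta_{x_1},\dots,\beta_{x_n})$ for every
operation $p:(x_1,\dots,x_n)\to y$.

The \emph{envelope} $\sF P$ of an operad $P$ is the following category. Its
objects are the finite lists of colours. An arrow
$(x_1,\dots,x_m)\to(y_1,\dots,y_n)$ is an \emph{indexing function}
$\alpha:\{1,\dots,m\}\to\{1,\dots,n\}$ together with operations
\[
p_j\in P\big((x_i)_{\alpha i=j};\,y_j\big),\qquad 1\leq j\leq n,
\]
the inputs being listed in increasing order of $i$. To compose, one
composes indexing functions, substitutes operations and puts the inputs
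back in order. Concatenation makes $\sF P$ a strict monoidal category. Its
symmetries are the arrows with $\alpha$ bijective and all $p_j$ identities.
Acting entry by entry on morphisms and $2$-cells, $\sF$ is a $2$-functor
$\Opd\to\SMC$. For a category $C$ we have $\sF C=\sS C$; its arrows are
permutations labelled by arrows of $C$.

A monoidal category $M$ has an underlying operad $\End M$, with operations
$M(\Tensor_i m_i,m)$. Sending a colour $x$ to the list $(x)$ gives a
$2$-natural morphism $\eta_P:P\to\End\sF P$. It is fully faithful, that is,
bijective on each set of operations, since an arrow into $(y)$ is just an
operation. The following universal property is classical
(cf.~\cite{Hermida,EM}); a proof is given in the Appendix.
\end{blanko}

\begin{lemma}\label{lem:univ}
Restriction along $\eta_P$ is an equivalence
$\SMC(\sF P,M)\to\Opd(P,\End M)$. Each $A:P\to\End M$ is the restriction of
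a monoidal functor $A^\otimes$ with
$A^\otimes(x_1,\dots,x_m)=\Tensor_i Ax_i$.
\end{lemma}

\begin{blanko}{The $2$-categories.}\label{twocats}
These are the ones used in~\cite{BKW}. In $\Subst$, a morphism from
$\phi:C\to P$ to $\psi:D\to Q$ is a triple $(f,g,\omega)$, with $f:C\to D$
a functor, $g:P\to Q$ a morphism of operads, and
$\omega:\psi f\Rightarrow g\phi$ an invertible $2$-cell. A $2$-cell
$(f,g,\omega)\Rightarrow(f',g',\omega')$ is a pair
$(\gamma:f\Rightarrow f',\ \beta:g\Rightarrow g')$ such that
\begin{equation}\label{eq:2cell}
\beta\phi\cdot\omega=\omega'\cdot\psi\gamma .
\end{equation}
The $2$-category $\pSMC$ of pinned monoidal categories is defined by the
same formulas, with $g$, $\omega$, $\beta$ taken in $\SMC$, and with $\sS f$
and $\sS\gamma$ in place of $f$ and $\gamma$ in the composites. Applying
$\sF$ gives a $2$-functor
\[
\sF:\Subst\longrightarrow\pSMC,\qquad
(\phi:C\to P)\longmapsto(\sF\phi:\sS C\to\sF P).
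\]
A superscript $\twoiso$ means that only the invertible $2$-cells are kept.
The regular patterns span a full sub-$2$-category $\RPat$ of $\pSMC$, and
the Feynman categories a full sub-$2$-category $\Feyn$ of $\pSMC^\twoiso$.
By a \emph{biequivalence} we mean a $2$-functor which is an equivalence on
each hom-category and reaches every object up to equivalence.
\end{blanko}

\begin{prop}\label{prop:local}
The $2$-functor $\sF:\Subst\to\pSMC$ is an equivalence on each
hom-category.
\end{prop}

\begin{proof}
For operads $R$ and $Q$, Lemma~\ref{lem:univ} identifies
$\sF:\Opd(R,Q)\to\SMC(\sF R,\sF Q)$ with postcomposition by the fully
faithful morphism $\eta_Q$. This has two consequences.
\begin{itemize}
\item[(a)] The functor $\Opd(R,Q)\to\SMC(\sF R,\sF Q)$ is fully faithful.
\item[(b)] A monoidal functor $H:\sF R\to\sF Q$ is isomorphic to some
$\sF g$ if each $H(x)$, for $x$ a colour, is isomorphic to a list of length
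one. Indeed, conjugating the restriction of $H$ by these isomorphisms makes
it factor through $\eta_Q$.
\end{itemize}
Let $\phi:C\to P$ and $\psi:D\to Q$ be substitudes. By (a) with $R=P$,
every monoidal transformation $\sF g\Rightarrow\sF g'$ is $\sF\beta$ for a
unique $\beta$. By (a) with $R=C$, the pair $(\gamma,\beta)$
satisfies~\eqref{eq:2cell} exactly when $(\gamma,\sF\beta)$ does. So $\sF$
is fully faithful on $\Subst(\phi,\psi)$.

Now take a morphism $(f,H,\omega):\sF\phi\to\sF\psi$. Every colour $x$ of
$P$ is an object of $C$, so $\omega$ provides an isomorphism
$(fx)\cong H(x)$. By (b) there is an isomorphism
$\beta:H\Rightarrow\sF g$. By (a), the isomorphism
$\beta\,\sF\phi\cdot\omega:\sF(\psi f)\Rightarrow\sF(g\phi)$ is
$\sF\omega_0$ for an invertible $\omega_0$. Then $(\id,\beta)$ is an
isomorphism $(f,H,\omega)\cong\sF(f,g,\omega_0)$.
\end{proof}

\section{Splitting and Day convolution}\label{sec:split}

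\begin{blanko}{Day convolution.}
We recall what is needed from~\cite{Day,IK}. Let $X_1,\dots,X_r$ be
presheaves on a monoidal category $A$, with $r\geq0$. Their convolution is
defined by a universal property: maps $X_1\ast\dots\ast X_r\to Z$
correspond to families of functions
\[
X_1(a_1)\times\dots\times X_r(a_r)\longrightarrow Z(\Tensor_k a_k)
\]
natural in the $a_k$. Convolution preserves colimits in each variable. The
convolution of the representables $A(-,b_k)$ is $A(-,\Tensor_k b_k)$, with
universal family $(f_k)_k\mapsto\Tensor_k f_k$.

For $\tau:\sS C\to M$, the lax structure in (R2) is the map
\begin{equation}\label{eq:lax}
\tau^*X_1\ast\dots\ast\tau^*X_r\longrightarrow\tau^*(X_1\ast\dots\ast X_r)
\end{equation}
obtained by evaluating the universal family at the objects $\tau x_k$ and
restricting along $\bar\tau$. Axiom (R2) asks that all these maps be
invertible.
\end{blanko}

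\begin{blanko}{Nerves and slices.}
For $m\in M$, let $N_\tau(m)$ be the presheaf $M(\tau-,m)$ on $\sS C$. Its
category of elements is the \emph{slice} $\tau\comma m$, whose objects are
the pairs $(x,\,f:\tau x\to m)$. Given arrows $f_k:\tau x_k\to m_k$ for
$1\leq k\leq r$, put
\[
\langle f_1,\dots,f_r\rangle=(\Tensor_k f_k)\circ\bar\tau\ :\
\tau(\Tensor_k x_k)\longrightarrow\Tensor_k m_k .
\]
This is natural in the $x_k$ and the $m_k$. It therefore defines both a map
of presheaves and a functor:
\begin{align*}
\theta^\tau&:N_\tau(m_1)\ast\dots\ast N_\tau(m_r)\longrightarrow
N_\tau(\Tensor_k m_k),\\
T&:(\tau\comma m_1)\times\dots\times(\tau\comma m_r)\longrightarrow
\tau\comma\Tensor_k m_k .
\end{align*}
The list $m_1,\dots,m_r$ \emph{splits} if $T$ is an equivalence.
\end{blanko}

\begin{lemma}\label{lem:rep}
Axiom \textup{(R2)} holds if and only if $\theta^\tau$ is invertible at
every list of objects of $M$.
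\end{lemma}

\begin{proof}
The map $\theta^\tau$ is~\eqref{eq:lax} for $X_k=M(-,m_k)$. Both sides
of~\eqref{eq:lax} preserve colimits in each $X_k$, and every presheaf is a
colimit of representables.
\end{proof}

\begin{lemma}\label{lem:splitday}
If a list splits, then $\theta^\tau$ is invertible at that list.
\end{lemma}

\begin{proof}
Let $Z$ be a presheaf on $\sS C$. A map $N_\tau(\Tensor_k m_k)\to Z$ is a
compatible family of elements of $Z(x)$, indexed by the objects $(x,f)$ of
$\tau\comma\Tensor_k m_k$. By the universal property of convolution, a map
$N_\tau(m_1)\ast\dots\ast N_\tau(m_r)\to Z$ is a compatible family of
elements of $Z(\Tensor_k x_k)$, indexed by the objects $(x_k,f_k)_k$ of
$\prod_k(\tau\comma m_k)$. Precomposition with $\theta^\tau$ is restriction
of families along $T$. If $T$ is an equivalence, this is a bijection for
every $Z$, and so $\theta^\tau$ is invertible.
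\end{proof}

\begin{lemma}\label{lem:envsplit}
Let $\phi:C\to P$ be a substitude and $\sigma=\sF\phi$. Every list
$z_1,\dots,z_r$ of objects of $\sF P$ splits.
\end{lemma}

\begin{proof}
Here $\sigma$ is strict and is the identity on objects, and
$\langle f_1,\dots,f_r\rangle=\Tensor_k f_k$.

Let $f:x\to\Tensor_k z_k$ be an arrow of $\sF P$. Its indexing function
sends each entry of $x$ into one of the blocks $z_k$; let $x_k$ be the
sublist of entries sent into $z_k$. The operations of $f$ with outputs in
$z_k$ form an arrow $f_k:x_k\to z_k$. We have
$f=(\Tensor_k f_k)\circ\sigma(s)$, where $s:x\to\Tensor_k x_k$ is the
symmetry that sorts $x$ into these sublists. Hence $T$ is essentially
surjective.

Now let $f_k:x_k\to z_k$ and $f'_k:x'_k\to z_k$ be given, and let
$a:\Tensor_k x_k\to\Tensor_k x'_k$ be an arrow of $\sS C$ with
$(\Tensor_k f'_k)\circ\sigma(a)=\Tensor_k f_k$. Comparing indexing
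functions shows that the permutation underlying $a$ takes the block $x_k$
to the block $x'_k$. So $a=\Tensor_k a_k$ for unique arrows
$a_k:x_k\to x'_k$. Read block by block, the equation says that
$f'_k\circ\sigma(a_k)=f_k$. Hence $T$ is fully faithful.

The case $r=0$ is included: the only arrow into the empty list is its
identity.
\end{proof}

Since $\sF\phi$ is the identity on objects, the three lemmas give the
following.

\begin{cor}\label{cor:envreg}
The envelope of a substitude is a regular pattern. \qed
\end{cor}

\section{Recognition of envelopes}\label{sec:rec}

\begin{blanko}{The comparison functor.}\label{comparison}
Let $\tau:\sS C\to M$ be a pinned monoidal category. Let $P$ be the operad
whose colours are the objects of $C$, with
\[
P(x_1,\dots,x_m;y)=M(\Tensor_i tx_i,\,ty)
\]
and with the operad structure of $\End M$. The action of $t$ on arrows
defines a substitude $\phi:C\to P$; put $\sigma=\sF\phi$. By
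Lemma~\ref{lem:univ}, the evident fully faithful morphism $P\to\End M$
extends to a monoidal functor
\[
K:\sF P\longrightarrow M,\qquad K(x_1,\dots,x_m)=\Tensor_i tx_i ,
\]
which is bijective on arrows from any list to a list of length one. Both
$\tau$ and $K\sigma$ restrict to $t$, so the same lemma gives a monoidal
isomorphism $\omega:\tau\Rightarrow K\sigma$. We thus have a morphism
$(\id_C,K,\omega):\sigma\to\tau$ in $\pSMC$.

If $K$ is an equivalence of categories, this morphism is an equivalence in
$\pSMC$. To see this, extend $K$ to an adjoint equivalence in $\SMC$, with
inverse $L$, unit $u$ and counit $e$. Then
$(\id_C,\,L,\,L\omega^{-1}\cdot u\sigma)$ is a morphism $\tau\to\sigma$,
and $(\id,u)$ and $(\id,e)$ are isomorphisms between the two composites and
the identities. For $u$ the condition~\eqref{eq:2cell} is immediate, and
for $e$ it follows from the triangle identity $eK\cdot Ku=\id$.
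\end{blanko}

\begin{prop}\label{prop:rec}
If $\tau$ is essentially surjective, the following are equivalent.
\begin{enumerate}
\item $\tau$ is a regular pattern.
\item $\theta^\tau$ is invertible at every list of pins.
\item $K$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $K$ is essentially surjective because $K\sigma\cong\tau$. For
$z\in\sF P$, define a map of presheaves on $\sS C$ by
\[
\kappa_z:N_\sigma(z)\longrightarrow N_\tau(Kz),\qquad
(f:\sigma x\to z)\longmapsto Kf\circ\omega_x .
\]
As $\sigma$ is the identity on objects and $\omega$ is invertible, $K$ is
fully faithful if and only if every $\kappa_z$ is invertible.
By~\ref{comparison}, $\kappa_z$ is invertible when $z$ has length one.

For arrows $f_k:\sigma x_k\to z_k$, naturality of $\bar K$ and monoidality
of $\omega$ give
\[
\bar K\circ K(\Tensor_k f_k)\circ\omega_{\otimes_k x_k}
=(\Tensor_k Kf_k)\circ\bar K\circ\omega_{\otimes_k x_k}
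=\Tensor_k(Kf_k\circ\omega_{x_k})\circ\bar\tau .
\]
By the universal property of convolution, this says that the square
\[
\xymatrix@C=3pc{
N_\sigma(z_1)\ast\dots\ast N_\sigma(z_r)
  \ar[r]^-{\theta^\sigma}\ar[d]_{\kappa_{z_1}\ast\dots\ast\kappa_{z_r}}
& N_\sigma(\Tensor_k z_k)
  \ar[d]^{N_\tau(\bar K)\,\circ\,\kappa_{\otimes_k z_k}}\\
N_\tau(Kz_1)\ast\dots\ast N_\tau(Kz_r)\ar[r]_-{\theta^\tau}
& N_\tau(\Tensor_k Kz_k)
}
\]
commutes. Its top arrow is invertible by Lemmas~\ref{lem:envsplit}
and~\ref{lem:splitday}.

(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:rep}.

(2)$\Rightarrow$(3). Given $z=(y_1,\dots,y_r)$, take $z_k=(y_k)$. The left
arrow is invertible because each $z_k$ has length one. The bottom arrow is
invertible because $Kz_k=ty_k$ is a pin. So the right arrow is invertible,
and with it $\kappa_z$.

(3)$\Rightarrow$(1). Both vertical arrows are now invertible for arbitrary
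$z_k$, hence so is the bottom arrow. Every object of $M$ is isomorphic to
some $Kz$, so Lemma~\ref{lem:rep} applies.
\end{proof}

\begin{blanko}{The hereditary condition.}
On hom-sets, $K$ is the map
\[
\sum_{\alpha}\ \prod_j M\big(\Tensor_{\alpha i=j}\,tx_i,\ ty_j\big)
\longrightarrow M\big(\Tensor_i tx_i,\ \Tensor_j ty_j\big).
\]
Its bijectivity is what~\cite{BKW} calls the hereditary condition.
Proposition~\ref{prop:rec} thus recovers their description of regular
patterns as the essentially surjective $\tau$ satisfying that condition.
\end{blanko}

\section{The comma-category axiom}\label{sec:comma}

\begin{prop}\label{prop:comma}
Suppose that $\tau$ satisfies \textup{(F1)} and \textup{(F2)}. Then
\textup{(F3)} holds if and only if every list of pins splits.
\end{prop}

We use the usual fibrewise test for equivalences, whose proof is recalled
in the Appendix. A functor of groupoids $p:E\to B$ is a \emph{fibration} if
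every arrow $pe\to b$ lifts to an arrow with source $e$.

\begin{lemma}\label{lem:fibre}
Let $p:E\to B$ and $p':E'\to B$ be fibrations of groupoids, and let
$U:E\to E'$ satisfy $p'U=p$. Then $U$ is an equivalence if and only if it
restricts to an equivalence on the fibres over each object of $B$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:comma}]
By (F1), the comma categories $\tau\comma t$ and $\tau\comma\tau$ are
groupoids. Their objects are triples $(x,y,f)$ with $x\in\sS C$, where
$y\in C$ and $f:\tau x\to ty$ in the first case, and $y\in\sS C$ and
$f:\tau x\to\tau y$ in the second. By (F2), applying $\tau$ gives
equivalences $\tau\comma t\to(M\comma C)_\iso$ and
$\tau\comma\tau\to(M\comma M)_\iso$. They induce the vertical equivalences
in the square
\[
\xymatrix@C=3pc{
\sS(\tau\comma t)\ar[r]^-{U}\ar[d]_{\simeq}
& \tau\comma\tau\ar[d]^{\simeq}\\
\sS(M\comma C)_\iso\ar[r]_-{\otimes} & (M\comma M)_\iso .
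}
\]
The functor $U$ sends a list $(x_j,y_j,f_j)_{1\leq j\leq n}$ to
\[
\big(\Tensor_j x_j,\ \ y,\ \ \bar\tau^{-1}\circ\langle f_1,\dots,f_n\rangle\big),
\]
where $y=(y_1,\dots,y_n)$ and $\bar\tau:\tau y\to\Tensor_j ty_j$. On arrows
it is given, in the first two coordinates, by the tensor product and
symmetries of $\sS C$. The isomorphisms $\bar\tau$ are natural and respect
symmetries. Hence $U$ is well defined, and the square commutes up to the
natural isomorphism given by $\bar\tau$ on sources and on targets. So (F3)
holds if and only if $U$ is an equivalence.

Both groupoids in the top row project to $\sS C$ by remembering $y$, and
$U$ commutes with these projections. They are fibrations: an arrow
$y\to y'$ lifts to $\tau\comma\tau$ by postcomposition, and to
$\sS(\tau\comma t)$ by permuting the list and postcomposing each entry with
its label. On the fibres over $y$, the functor $U$ is
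\[
\prod_j(\tau\comma ty_j)\xrightarrow{\ T\ }\tau\comma\Tensor_j ty_j
\ \cong\ \tau\comma\tau y .
\]
Lemma~\ref{lem:fibre} finishes the proof.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:A}
The envelope is a biequivalence $\sF:\Subst\to\RPat$.
\end{thm}

\begin{proof}
It takes values in $\RPat$ by Corollary~\ref{cor:envreg}, and it is an
equivalence on hom-categories by Proposition~\ref{prop:local}. Every
regular pattern is equivalent to an envelope, by Proposition~\ref{prop:rec}
and~\ref{comparison}.
\end{proof}

\begin{blanko}{Operads as substitudes.}\label{G}
For an operad $P$, let $P^\times$ be the groupoid of invertible unary
operations, and let $\sG P$ be the inclusion $P^\times\to P$. Morphisms $g$
and invertible $2$-cells $\beta$ restrict to these groupoids, so we obtain
a $2$-functor
\[
\sG:\Opd^\twoiso\longrightarrow\Subst^\twoiso,\qquad
\sG g=(g^\times,g,\id),\qquad \sG\beta=(\beta^\times,\beta).
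\]
It is an equivalence on hom-categories. Indeed, for a $2$-cell
$(\gamma,\beta):\sG g\Rightarrow\sG g'$, equation~\eqref{eq:2cell} says
precisely that $\gamma=\beta^\times$. And for any morphism
$(f,g,\omega):\sG P\to\sG Q$, the components of $\omega$ lie in $Q^\times$,
so that $(\omega,\id_g)$ is an isomorphism $(f,g,\omega)\cong\sG g$.
\end{blanko}

\begin{thm}\label{thm:B}
Every Feynman category is a regular pattern, and $\sF\sG$ is a
biequivalence $\Opd^\twoiso\to\Feyn$.
\end{thm}

\begin{proof}
Let $P$ be an operad. An arrow of $\sF P$ is invertible exactly when its
indexing function is a bijection and its operations, which are then unary,
are invertible. Thus $(\sF P)_\iso=\sS(P^\times)$, and $\sF\sG P$ satisfies
(F1) and (F2). It satisfies (F3) by Lemma~\ref{lem:envsplit} and
Proposition~\ref{prop:comma}. So $\sF\sG$ takes values in $\Feyn$. It is an
equivalence on hom-categories by~\ref{G} and Proposition~\ref{prop:local}.

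Conversely, let $\tau:\sS C\to M$ be a Feynman category. It is essentially
surjective by (F2). Lists of pins split by Proposition~\ref{prop:comma}, so
$\theta^\tau$ is invertible at them by Lemma~\ref{lem:splitday}. By
Proposition~\ref{prop:rec}, $\tau$ is a regular pattern and is equivalent
to $\sF\phi$, where $\phi:C\to P$ is the substitude of~\ref{comparison}. By
(F1), $\phi$ factors through $P^\times$. The functor $C\to P^\times$ is the
identity on objects, and on arrows it is
\[
C(x,y)=\sS C\big((x),(y)\big)\longrightarrow M_\iso(tx,ty)=P^\times(x,y),
\]
which is a bijection by (F2). Hence $\phi\cong\sG P$ and
$\tau\simeq\sF\sG P$. An equivalence involves only invertible $2$-cells, so
this is an equivalence in $\Feyn$.
\end{proof}

\begin{blanko}{Algebras.}
Let $W$ be a monoidal category, not necessarily small. The category of
algebras in $W$ for a regular pattern or Feynman category $\sS C\to M$ is
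$\SMC(M,W)$. For an operad $P$, or a substitude $C\to P$, it is
$\Opd(P,\End W)$. If $M\simeq\sF P$ in $\SMC$, these categories are
equivalent by Lemma~\ref{lem:univ}, whose proof does not use smallness of
the target.
\end{blanko}

\begin{cor}
Objects that correspond under either biequivalence have equivalent
categories of algebras in every $W$. \qed
\end{cor}

\section*{Appendix A: Two standard facts}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Given $A:P\to\End M$, let $A^\otimes$ send an arrow $(\alpha,(p_j)_j)$ to
\[
\Tensor_i Ax_i\ \cong\ \Tensor_j\Tensor_{\alpha i=j}Ax_i
\xrightarrow{\ \otimes_j Ap_j\ }\Tensor_j Ay_j ,
\]
where the first map is the canonical isomorphism provided by the coherence
theorem~\cite[Chapter~XI]{ML}. This preserves identities. Let
$(\alpha',(q_l)_l)$ be a second arrow, composable with the first. The image
of the composite and the composite of the images are both equal to the
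canonical isomorphism onto
$\Tensor_l\Tensor_{\alpha'j=l}\Tensor_{\alpha i=j}Ax_i$ followed by
$\Tensor_l\big(Aq_l\circ\Tensor_{\alpha'j=l}Ap_j\big)$. For the former this
holds because $A$ preserves substitution and permutation of inputs, and for
the latter because canonical isomorphisms are natural. So $A^\otimes$ is a
functor. By coherence, the rebracketing isomorphisms make it monoidal, and
it restricts to $A$.

Next let $H,H':\sF P\to M$ be monoidal functors and $\beta$ a $2$-cell
between their restrictions. A monoidal transformation extending $\beta$
must have the component
$\bar H'^{-1}\circ(\Tensor_i\beta_{x_i})\circ\bar H$ at
$(x_1,\dots,x_m)$. These components are compatible with tensor products and
with symmetries. They are natural with respect to arrows into lists of
length one, because $\beta$ is a $2$-cell of $\Opd$. Every arrow of $\sF P$
is a symmetry followed by a tensor product of such arrows, so they form a
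monoidal transformation. Restriction is therefore fully faithful.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
Given $e_1,e_2\in E$ and $b:pe_1\to pe_2$, choose a lift
$\tilde b:e_1\to e_0$. Composition with $\tilde b$ identifies the arrows
$e_0\to e_2$ in the fibre with the arrows $e_1\to e_2$ over $b$.
Composition with $U\tilde b$ does the same in $E'$. So $U$ is fully
faithful if and only if it is so on all fibres.

Given an arrow $v:Ue\to d$ in $E'$, lift $p'v$ to $\tilde b:e\to e_0$. Then
$v\circ(U\tilde b)^{-1}:Ue_0\to d$ lies in a fibre. So $U$ is essentially
surjective if and only if it is so on all fibres.
\end{proof}

\end{document}
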